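\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rt}{\mathbf{RT}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wdt}{\operatorname{wd}}

\title{Ramsey-Tur\'an Numbers of All Cliques to Second Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\theta_r(K_t)n^2$ be the asymptotic maximum number of edges of a $K_t$-free graph on $n$ vertices in which every set of linear size contains a $K_r$. Write $t-1=qr+b$ with $0\le b<r$, and define $\Delta$ by $\theta_r(K_t)=\frac12\bigl(1-\frac{r}{t-1-\Delta}\bigr)$. Erd\H{o}s, Hajnal, Simonovits, S\'os, and Szemer\'edi proved that $\Delta\ge0$, with equality when $b=0$, and conjectured a formula for the other residues.

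For all large $r$ and every $q\ge1$, we show that $\Delta$ has order $\min\{\sqrt b,\,r-b\}$ up to a factor $\sqrt{\log(2b)}$, and that $\Delta\sim2\sqrt b$ when $1\ll b\ll r/\log r$. When $r-b\le\sqrt r/25$ we prove that the conjectured formula is an upper bound on $\theta_r(K_t)$, and that it is exact if $r$ is a power of $2$. For such $r$ the formula is therefore correct for $r^{1/2+o(1)}$ residue classes.
\end{abstract}

\section{Introduction}\label{secintro}

For a graph $G$, write $\alpha_r(G)$ for the largest size of a vertex set spanning no $K_r$. Let $\rt_r(n,H,f(n))$ be the largest number of edges in an $n$-vertex graph $G$ that contains no $H$ and has $\alpha_r(G)\le f(n)$. The \emph{$r$-Ramsey-Tur\'an number} of $H$ is
\[
\theta_r(H)=\lim_{\epsilon\to0}\lim_{n\to\infty}\frac{\rt_r(n,H,\epsilon n)}{n^2}.
\]
These limits exist when $H$ is a clique \cite{ehsss}. All logarithms below are natural.

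For $r=2$ the values for cliques are classical. Odd cliques were settled by Erd\H{o}s and S\'os \cite{es}. Szemer\'edi \cite{sz} and Bollob\'as and Erd\H{o}s \cite{be} proved the two halves of $\theta_2(K_4)=\frac18$, and the remaining even cliques were handled by Erd\H{o}s, Hajnal, S\'os, and Szemer\'edi \cite{ehss}, who also raised the problem for $r\ge3$. There the basic general result is due to Erd\H{o}s, Hajnal, Simonovits, S\'os, and Szemer\'edi.

\begin{theorem}[\cite{ehsss}]\label{old}
If $t>r$, then $\theta_r(K_t)\le\frac12\left(1-\frac r{t-1}\right)$. Equality holds when $t\equiv1\pmod r$.
\end{theorem}

Our subject is the remaining residues. Throughout the paper
\[
t-1=qr+b,\qquad q\ge1,\qquad 1\le b<r,\qquad a=r-b,
\]
and the \emph{defect} $\Delta=\Delta_r(t)$ is defined by
\begin{equation}\label{defect}
\theta_r(K_t)=\frac12\left(1-\frac r{t-1-\Delta}\right).
\end{equation}
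It was conjectured in \cite{ehsss} that the extremal graphs have $q+1$ parts, with density $b/r$ between two of them and density $1$ between all other pairs. This would give
\begin{equation}\label{conj}
\Delta=\frac{ab}{r+a},
\end{equation}
which for $q=1$ says that $\theta_r(K_{r+b+1})=b/(4r)$.

The upper bound on $\theta_r(K_t)$ predicted by \eqref{conj} was proved in \cite{ehsss} for $q=1$ and $b\le4$. Balogh and Lenz \cite{bl1,bl2} found the first dense examples with $q=1$ and $r\ge3$. Their graphs attain \eqref{conj} when $r/b$ is a power of $2$, and they conjectured that these graphs are optimal. Liu, Reiher, Sharifzadeh, and Staden \cite{lrss} used complex spheres to attain \eqref{conj} for all $b\le r/2$. They also disproved \eqref{conj}, finding denser graphs with many parts for certain $b$ when $r$ is a power of $2$ that is large in terms of $b$. An upper bound from \cite{lrss} shows that some of these graphs are optimal; it implies $\Delta\ge(2-o(1))\sqrt b$ when $q=1$ and $1\ll b\ll r^{2/3}$. Further upper bounds for small $r$ appear in \cite{bbl,lrss}.

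Our main result estimates the defect for every clique and every large $r$.

\begin{theorem}\label{main}
There are constants $c,C>0$ such that, for all sufficiently large $r$ and all $q$ and $b$,
\[
c\min\bigl\{\sqrt b,\ a\bigr\}\le\Delta_r(t)\le C\min\bigl\{\sqrt{b\log(2b)},\ a\bigr\}.
\]
If $b\to\infty$ and $b=o(r/\log r)$, then $\Delta_r(t)=(2+o(1))\sqrt b$, uniformly in $q$.
\end{theorem}

When $a$ is small we can say more.

\begin{theorem}\label{exact}
Let $r$ be sufficiently large and let $a\le\sqrt r/25$. Then $\Delta_r(t)\ge ab/(r+a)$ for every $q$, with equality if $r$ is a power of $2$.
\end{theorem}

For example, if $r$ is a large power of $2$, then $\theta_r(K_{r+s})=\frac{s-1}{4r}$ whenever $r+1-\sqrt r/25\le s\le r$. On the other hand, the right side of \eqref{conj} is at least $\min\{a,b\}/3$. By Theorem~\ref{main}, \eqref{conj} is thus false unless $b=O(1)$ or $a=O(\sqrt{r\log r})$. In particular the conjecture of Balogh and Lenz fails for all large $b$, and the range in Theorem~\ref{exact} is best possible up to a factor $O(\sqrt{\log r})$.

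\begin{corollary}
If $r$ is a large power of $2$ and $q\ge1$, then the number of values of $b$ for which \eqref{conj} holds is $\Omega(\sqrt r)$ and $O(\sqrt{r\log r})$.
\end{corollary}

We do not find the exact value of $\theta_r(K_t)$ outside the range of Theorem~\ref{exact}, and we have no result for small $r$.

The constructions combine the complex spheres and the many-part shape of \cite{lrss} with the products of spheres and the random blow-up of \cite{bl1,bl2}. The upper bounds start from the embedding method of \cite{ehsss}, which leads to a problem about weighted graphs. We treat that problem by ordering the clusters with Poisson clocks, a weighted relative of the random-order proof of Tur\'an's theorem, and by sampling clusters from a determinantal point process. This replaces the case analysis of configurations used in earlier work.

Section~\ref{secconstruction} describes two graphs, and Section~\ref{secproof} derives lower bounds on $\theta_r(K_t)$ from them. Section~\ref{secupper} proves the upper bounds and completes the proofs of Theorems~\ref{main} and~\ref{exact}. Open problems are collected in Section~\ref{secend}.

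\section{Construction}\label{secconstruction}

Let $\Sp$ be the unit sphere of $\mathbb C^k$ with its uniform probability measure, and let $\eta>0$. For integers $\rho\ge1$ and $0\le p\le\rho/2$, call a pair $x,y\in\Sp$ \emph{$(\rho,p)$-positive} if the closed disc of radius $\eta$ about $\sqrt k\langle x,y\rangle$ lies in the sector $\{\xi:|\arg\xi|\le\pi p/\rho\}$. This relation is symmetric, and it is empty when $p=0$.

Fix integers $r,h$ and reals $0<\alpha,\beta<1/2$. There are $\eta$, $\phi$, $k$ and arbitrarily large finite sets $P\subseteq\Sp$ with the following properties.
\begin{itemize}
\item[(P1)] For $\rho\le r$ and $p\le\rho/2$, at least $(p/\rho-\alpha)|P|^2$ pairs in $P^2$ are $(\rho,p)$-positive.
\item[(P2)] Let $g\le h$, let $A\subseteq P^g$ have density at least $\beta2^{-h}$, and let $\xi^v_l$ be complex numbers of modulus one for $v\in[r]$, $l\in[g]$. Then there are $x^1,\dots,x^r\in A$ and $\bar x\in\Sp^g$ with $|x^v_l-\xi^v_l\bar x_l|\le\phi$ for all $v$ and $l$.
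\item[(P3)] $\sqrt k\,\phi^2<\eta$ and $\phi<1/r$.
\end{itemize}

Indeed, for random $x,y$ the variable $\sqrt k\langle x,y\rangle$ tends to a standard complex Gaussian. So if $\eta$ is small and $k$ is large, the disc of radius $3\eta$ about it lies in the sector with probability at least $p/\rho-\alpha$. By concentration of measure on products of spheres \cite{ledoux}, there is an $L=L(r,h,\beta)$ such that the $L/(2\sqrt k)$-neighborhood of any subset of $\Sp^g$ of measure at least $\beta2^{-h}$ has measure greater than $1-1/r$. Put $\phi=L/\sqrt k$ and take $k$ so large that (P3) holds. Cut $\Sp$ into cells of equal measure and diameter at most $\min\{\eta/\sqrt k,\phi/2\}$, and let $P$ contain one point of each cell. Then (P1) holds. For (P2), take the $\phi/2$-neighborhood of the union of the cells representing $A$; its preimages under the $r$ rotations have a common point $\bar x$.

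We use the following special case of a theorem of Balogh and Lenz.

\begin{theorem}[{\cite[Theorem 16]{bl1}}]\label{blowup}
For every $r$-uniform hypergraph $\HH$ and $0<\beta<1/2$ there are an integer $N$ and an $r$-uniform hypergraph $\HH'$ on $V(\HH)\times[N]$ with the following properties.
\begin{itemize}
\item[(i)] Every edge of $\HH'$ projects onto an edge of $\HH$.
\item[(ii)] If $\{x^1,\dots,x^r\}$ is an edge of $\HH$ and $U_v\subseteq\{x^v\}\times[N]$ has size at least $\beta N$ for each $v$, then some edge of $\HH'$ meets every $U_v$.
\item[(iii)] $\HH'$ has no Berge cycle of length two or three.
\end{itemize}
\end{theorem}

Both of our graphs are assembled in the same way. We specify $r$-uniform hypergraphs $\HH_1,\dots,\HH_m$, each on a copy of $P^g$, and take $h\ge g$. We apply Theorem~\ref{blowup} to their disjoint union, obtaining parts $V_i=P^g\times[N]$. Two vertices in the same part are adjacent if some edge of $\HH'$ contains both. Adjacency between different parts depends only on the coordinates in $P^g$.

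\medskip\noindent\textbf{The graph $G_1$.}
This graph has $m\ge2$ parts and one or two \emph{channels}. A channel $c$ has parameters $\rho_c\le r$ and $1\le p_c\le\rho_c/2$, and a labeling $\pi^c_{ij}:[r]\to\ZZ_{\rho_c}$ for each ordered pair $i\ne j$ in $[m]$. The labelings of the first channel are bijections. A point $x$ of $\HH_i$ has one coordinate $x_{j,c}\in P$ for each $j\ne i$ and each $c$. Points $x^1,\dots,x^r$ form an edge of $\HH_i$ if there are $\bar x_{j,c}\in\Sp$ with
\[
\bigl|x^v_{j,c}-\exp\bigl(2\pi\mathrm i\,\pi^c_{ij}(v)/\rho_c\bigr)\bar x_{j,c}\bigr|\le\phi\qquad\text{for all }v,j,c.
\]
We join $x\in V_i$ to $y\in V_j$ if $x_{j,c},y_{i,c}$ is $(\rho_c,p_c)$-positive for \emph{every} channel $c$. The labelings will be chosen in Section~\ref{seclabels}.

\medskip\noindent\textbf{The graph $G_2$.}
This graph has two parts. Choose $\ell\ge0$ with $2^\ell\le r$, put $\rho=\lceil r/2^\ell\rceil$, and choose $0\le p\le\rho/2$. A \emph{tree} is a family of points $x^{\sigma,v}\in P^{\ell+1}$, indexed by $\sigma\in\{0,1\}^\ell$ and $v\in\ZZ_\rho$, such that
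\begin{itemize}
\item for $l\le\ell$, coordinate $l$ depends only on $\sigma_1,\dots,\sigma_l$, and it is within $\phi$ of $(-1)^{\sigma_l}\bar x$ for some $\bar x\in\Sp$ depending only on $\sigma_1,\dots,\sigma_{l-1}$;
\item the last coordinate is within $\phi$ of $e^{2\pi\mathrm iv/\rho}\bar x$ for some $\bar x\in\Sp$ depending only on $\sigma$.
\end{itemize}
Fix a set $I$ of $r$ indices $(\sigma,v)$ in which each $\sigma$ occurs at least $\lfloor r/2^\ell\rfloor$ times. The edges of $\HH_1$ and $\HH_2$ are the restrictions of trees to $I$. We join $x\in V_1$ to $y\in V_2$ if they are $(2,1)$-positive in \emph{at least one} of the first $\ell$ coordinates, or $(\rho,p)$-positive in the last.

\medskip
In both graphs, $\phi<1/r$ guarantees that the $r$ points of a hyperedge are distinct.

\section{Verifying properties of $G_1$ and $G_2$}\label{secproof}

The goal of this section is the following statement.

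\begin{proposition}\label{lower}
For all $r$, $q$ and $b$:
\begin{itemize}
\item[(i)] $\Delta_r(t)\le2\sqrt b+O\bigl(b\sqrt{(\log r)/r}+\log^3(2b)\bigr)$;
\item[(ii)] $\Delta_r(t)\le3a$;
\item[(iii)] if $r$ is a power of $2$, then $\Delta_r(t)\le ab/(r+a)$.
\end{itemize}
\end{proposition}

Put $\Lambda_r(t)=1/(1-2\theta_r(K_t))$, so that $\Delta_r(t)=t-1-r\Lambda_r(t)$. Erd\H{o}s and Rogers \cite{er} found $K_{r+1}$-free graphs with sublinear $\alpha_r$. Joining one of these to a nearly extremal $K_t$-free graph, and optimizing the two sizes, gives $\Lambda_r(t+r)\ge\Lambda_r(t)+1$. Hence $\Delta_r(t+r)\le\Delta_r(t)$, and in this section we may assume $q=1$.

\subsection{The number of edges and the $K_r$-independence number}

By (P1), up to an error that tends to zero with $\alpha$, the density between two parts of $G_1$ is at least $\prod_cp_c/\rho_c$. Likewise the density between the parts of $G_2$ is at least $1-2^{-\ell}(1-p/\rho)$.

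\begin{lemma}\label{indep}
If $G$ is $G_1$ or $G_2$, then $\alpha_r(G)\le2\beta|V(G)|$.
\end{lemma}

\begin{proof}
Let $X$ contain at least a $2\beta$ fraction of some part $V_i$. The set $A$ of points of $P^g$ whose fiber contains at least $\beta N$ vertices of $X$ has density at least $\beta$. By Theorem~\ref{blowup}(ii), it is enough to find an edge of $\HH_i$ in $A$. For $G_1$ this is (P2).

For $G_2$, consider the values of the first coordinate over which $A$ has density at least $\beta/2$. They have density at least $\beta/2$ in $P$. By (P2), two of them are within $\phi$ of $\bar x$ and $-\bar x$ for some $\bar x$. Repeat this separately over each of the two values, using the second coordinate, and so on. After $\ell$ steps each of the $2^\ell$ remaining sets has density at least $\beta2^{-\ell}$ in $P$, and (P2) supplies the last coordinates of a tree.
\end{proof}

\subsection{Cliques}

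The \emph{width} $\wdt(A)$ of $A\subseteq\ZZ_\rho$ is the least $s\ge0$ such that $A$ lies in an interval of $s+1$ consecutive residues. For $1\le p\le\rho/2$, call $A,B\subseteq\ZZ_\rho$ \emph{$p$-compatible} if
\[
\min\{\wdt(A),\rho/2\}+\min\{\wdt(B),\rho/2\}<\rho/2+p.
\]
Then one of the following holds.
\begin{itemize}
\item[(A)] One of the two sets lies in an interval of $p$ residues.
\item[(B)] Both widths lie in $[p,\rho/2)$, and their sum is less than $\rho/2+p$.
\end{itemize}
In either case $|A|+|B|\le\rho+p$.

The next lemma is a form of the Bollob\'as-Erd\H{o}s rhombus argument for the complex spheres of \cite{lrss}.

\begin{lemma}\label{rhombus}
Let $1\le p\le\rho/2$ and $\omega=e^{2\pi\mathrm i/\rho}$. Suppose that $|x^u-\omega^u\bar x|\le\phi$ for $u\in A$, that $|y^v-\omega^v\bar y|\le\phi$ for $v\in B$, and that every pair $x^u,y^v$ is $(\rho,p)$-positive. Then $A$ and $B$ are $p$-compatible.
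\end{lemma}

\begin{proof}
Suppose not. Then both widths are at least $p$. Put $\psi_A=\frac\pi2-\frac\pi\rho\min\{\wdt(A),\rho/2\}$ and define $\psi_B$ similarly, so that $\psi_A+\psi_B\le\pi/2-\pi p/\rho$.

There are complex numbers $\lambda_u$, $u\in A$, with
\[
\sum_u|\lambda_u|=1,\qquad\sum_u\lambda_u\omega^u=0,\qquad|\arg\lambda_u|\le\psi_A\ \text{ whenever }\lambda_u\ne0.
\]
If $\wdt(A)\ge\rho/2$, this holds because $0$ is in the convex hull of the points $\omega^u$. Otherwise, give the first and last points of a shortest interval containing $A$ the coefficients $\frac12e^{-\mathrm i\psi_A}$ and $\frac12e^{\mathrm i\psi_A}$. Choose $\lambda'_v$ for $B$ in the same way.

The vectors $X=\sum\lambda_ux^u$ and $Y=\sum\lambda'_vy^v$ have length at most $\phi$. If $|\arg\lambda|\le\pi/2-\pi p/\rho$, then positivity gives $\operatorname{Re}(\lambda\sqrt k\langle x^u,y^v\rangle)\ge\eta|\lambda|$. Summing this with $\lambda=\lambda_u\overline{\lambda'_v}$ yields $\eta\le\sqrt k\operatorname{Re}\langle X,Y\rangle\le\sqrt k\phi^2$, contrary to (P3).
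\end{proof}

By Theorem~\ref{blowup}(iii), a clique with at least two vertices inside one part lies in a single edge of $\HH'$. A clique of $G_1$ therefore corresponds to sets $S_1,\dots,S_m\subseteq[r]$, where a part containing just one vertex of the clique is assigned an arbitrary singleton. Lemma~\ref{rhombus} shows that
\begin{equation}\label{compat}
\pi^c_{ij}(S_i)\text{ and }\pi^c_{ji}(S_j)\text{ are $p_c$-compatible for all $i\ne j$ and all $c$.}
\end{equation}

\begin{lemma}\label{cliquetwo}
Suppose a clique of $G_2$ has more than $r+1$ vertices. If $p=0$, it has at most $2r-\lfloor r/2^\ell\rfloor$ vertices. If $p\ge1$ and $2^\ell$ divides $r$, it has at most $2r-\rho+p$ vertices.
\end{lemma}

\begin{proof}
The clique has at least two vertices in each part, so it comes from two trees. Each tree has two values of the first coordinate. By Lemma~\ref{rhombus} with parameters $(2,1)$, one of the four pairs of values is not positive. Fix the corresponding $\sigma_1$ and $\sigma_1'$ and repeat with the next coordinate. We end with $\sigma,\sigma'\in\{0,1\}^\ell$ such that points indexed by $\sigma$ in the first tree and by $\sigma'$ in the second are positive in none of the first $\ell$ coordinates.

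If $p=0$, the clique misses one of these two classes entirely. In the second case both classes have $\rho$ points, and Lemma~\ref{rhombus}, applied to the last coordinate, shows that the clique uses at most $\rho+p$ of the $2\rho$.
\end{proof}

\subsection{Choosing the labels}\label{seclabels}

\begin{lemma}\label{labels}
Let $\rho$ be large, $2\le m\le\rho$, $1\le p\le\rho/2$ and $d=p/\rho$. Put $\nu=1$ if $d\le1/4$, and $\nu=2$ otherwise. There are bijections $\pi_{ij}:[\rho]\to\ZZ_\rho$ with the following property. If $S_1,\dots,S_m\subseteq[\rho]$ and $\pi_{ij}(S_i)$, $\pi_{ji}(S_j)$ are $p$-compatible for all $i\ne j$, then
\[
\sum_i|S_i|\le\frac\rho{1-d}+\nu m+O\bigl(d\sqrt{\rho\log\rho}+\log^3\rho\bigr).
\]
\end{lemma}

\begin{proof}
Choose the bijections independently and uniformly. We first establish two properties that hold with high probability.

The image of a fixed $(\nu+1)$-set has width at least $\rho/4+p/2$ with probability at least $1/5$. Indeed, two random points are at distance at least $3\rho/8$ with probability $1/4+o(1)$, and three random points have width at least $\rho/2$ with probability $1/4+o(1)$. So two fixed $(\nu+1)$-sets have compatible images with probability at most $24/25$, independently for different pairs $ij$. Put $n_0=\lceil300\log\rho\rceil$. Since $(m\rho^3)^{n_0}(24/25)^{\binom{n_0}2}=o(1)$, and compatibility passes to subsets, we may assume that every compatible family has fewer than $n_0$ sets of size greater than $\nu$.

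Next fix $i$, a set $J$ of $l\ge1$ other indices, and intervals $I_j\subseteq\ZZ_\rho$ for $j\in J$. Let $X=|\bigcap_{j\in J}\pi_{ij}^{-1}(I_j)|$ and $\mu=\rho\prod_{j\in J}(|I_j|/\rho)$. Any given $s$ elements all lie in the intersection with probability at most $(\mu/\rho)^s$. Hence $\EE(1+x)^X\le(1+x\mu/\rho)^\rho$ for $x\ge0$, and the binomial Chernoff bound applies to the upper tail of $X$. With probability at least $1-\rho^{-5l}$,
\begin{equation}\label{chernoff}
X\le\mu+\sqrt{10\mu l\log\rho}+5l\log\rho.
\end{equation}
There are at most $\rho^{4l}$ choices for each $l$, so we may assume that \eqref{chernoff} always holds. If $l\le1$, then of course $X=\mu$.

Now take a compatible family and let $B=\{i:|S_i|>\nu\}$. The sets outside $B$ contribute at most $\nu m$. For each pair in $B$ we define numbers $x_{ij}\le x'_{ij}$ as follows.
\begin{itemize}
\item In case (A), name the pair so that $\pi_{ij}(S_i)$ lies in an interval of $p$ residues. Orient it from $i$ to $j$, and put $x_{ij}=x'_{ij}=d$ and $x_{ji}=x'_{ji}=1$.
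\item In case (B), call the pair \emph{mixed}. Put $x_{ij}=(\wdt(\pi_{ij}(S_i))+1)/\rho$ and define $x_{ji}$ likewise. Obtain $x'_{ij},x'_{ji}$ by adding the same amount to both until their sum is $1+d$. The amount added is at least $1/4-1/\rho$, while $x_{ij},x_{ji}\le1/2+1/\rho$. So both numbers grow by a factor of at least $1.4$.
\end{itemize}
Put $\mu_i=\rho\prod_jx_{ij}$ and $\mu'_i=\rho\prod_jx'_{ij}$, with $j$ ranging over $B\setminus\{i\}$.

Each pair $(x'_{ij},x'_{ji})$ is a convex combination of $(d,1)$ and $(1,d)$. Therefore $\sum_i\mu'_i$ is the expectation of $\rho\sum_id^{\,\deg^+(i)}$ for a random tournament on $B$. In any tournament, $n$ vertices have total out-degree at least $\binom n2$, so
\[
\sum_i(s-\deg^+(i))_+\le\binom{s+1}2=\sum_{l\ge0}(s-l)_+\qquad(s\ge1).
\]
Since $d^l=\sum_{s\ge1}d^{s-1}(1-d)^2(s-l)_+$, it follows that $\sum_i\mu'_i\le\rho/(1-d)$.

If $i$ is in a mixed pair, then \eqref{chernoff} gives $|S_i|\le1.4\mu_i+O(\log^2\rho)\le\mu'_i+O(\log^2\rho)$. Otherwise $\mu_i=\mu'_i=\rho d^l$, where $l$ is the out-degree of $i$. All pairs of such indices are oriented, so at most $2l+1$ of them have out-degree $l$. For them $|S_i|\le\mu'_i$ if $l\le1$, and we use \eqref{chernoff} if $l\ge2$. As $d\le1/2$, the total excess is at most
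\[
\sum_{l\ge2}(2l+1)\sqrt{10\rho d^l\,l\log\rho}+O(n_0\log^2\rho)=O\bigl(d\sqrt{\rho\log\rho}+\log^3\rho\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{lower}}

Recall that $t-1=r+b=2r-a$. By Lemma~\ref{indep}, any choice of parameters that makes $G_1$ or $G_2$ $K_t$-free gives a lower bound on $\theta_r(K_t)$, on letting $\alpha,\beta\to0$.

For (ii), use $G_2$ with $p=0$ and $2^\ell\le r/a<2^{\ell+1}$. It is $K_t$-free by Lemma~\ref{cliquetwo}, and its density between the parts is at least $1-2a/r$. Hence $\Lambda_r(t)\ge2/(1+2a/r)\ge2-4a/r$ and $\Delta\le3a$.

For (iii), choose $\ell$ so that $\rho=r/2^\ell$ satisfies $a<\rho\le2a$, and put $p=\rho-a$. Again $G_2$ is $K_t$-free, now with density $1-a/r$. Hence $\Lambda_r(t)\ge2r/(r+a)$, which is (iii).

For (i) we may assume that $b$ is large, since $\Delta\le b$ trivially. Let $m=\lceil\sqrt b\rceil$. Put $\rho=r$ if $r\le b^4$, and $\rho=b^2$ otherwise. Let
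\[
R=b\sqrt{(\log\rho)/\rho}+\log^3b.
\]
Take the largest $p$ with $\rho p/(\rho-p)\le b-\sqrt b-C_1R$, where $C_1$ is a large constant. Then $1\le p\le\rho/2$ and $d=p/\rho\le b/\rho$, and
\begin{equation}\label{choice}
b-\sqrt b-O(R)\le\frac{\rho d}{1-d}\le b.
\end{equation}
If $\nu=2$ in Lemma~\ref{labels}, then $b>\rho/4$ and so $m=O(R)$. In both cases the lemma provides bijections $\pi_{ij}$ for which compatible families have total size at most $\rho+b$.

\emph{Case 1: $\rho=r$.} Use $G_1$ with the single channel $(r,p)$ and these labelings. It is $K_t$-free by \eqref{compat}. Therefore
\[
r\Lambda_r(t)\ge\frac r{1-d+d/m}\ge\frac r{1-d}-\frac{rd}{m(1-d)^2}\ge r+b-\sqrt b-O(R)-\sqrt b\left(1+\frac br\right),
\]
where we used \eqref{choice} and its consequence $1/(1-d)\le1+b/r$. As $b^{3/2}/r=O(R)$, this proves (i).

\emph{Case 2: $\rho=b^2$ and $r>\rho^2$.} Here $R=O(\log^3b)$. Identify $[r]$ with $\ZZ_r$ and cut it into intervals of $\rho-1$ or $\rho$ residues, with at least one of the latter size. Number the elements of each interval $1,2,\dots$ in order. This defines a surjection $\chi:\ZZ_r\to[\rho]$ under which elements with equal values are at least $\rho-1$ apart. Use $G_1$ with two channels: $(r,\rho-1)$ with the identity labelings, and $(\rho,p)$ with the labelings $\pi_{ij}\circ\chi$.

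Consider the sets $S_i$ of a clique. The second channel gives $\sum_i|\chi(S_i)|\le\rho+b$. Suppose some set, say $S_1$, has width at least $r/2$. The first channel then puts every other set in an interval of $\rho-1$ residues, on which $\chi$ is injective. Also $|S_1|\le r-\rho+|\chi(S_1)|$, because $\chi$ is surjective. So the clique has at most $r+b$ vertices. If instead all widths are less than $r/2$, the clique has at most $(\rho+b)\bigl(\frac r{2\rho-2}+1\bigr)\le r$ vertices.

Thus $G_1$ is $K_t$-free. By \eqref{choice} we have $p\ge b-\sqrt b-O(R)$, and so
\[
r\Lambda_r(t)\ge r+2r\theta_r(K_t)\ge r+p\left(1-\frac1\rho\right)\left(1-\frac1m\right)\ge r+b-2\sqrt b-O(R).
\]
This completes the proof.\qed

\section{Upper bounds}\label{secupper}

From now on $q\ge1$ is arbitrary, and no constant depends on it.

\begin{proposition}\label{upper}
\begin{itemize}
\item[(i)] For $0<\tau\le1/100$ and $r$ sufficiently large in terms of $\tau$,
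\[
\frac{ab}r\le\frac{\Delta^2}{4(1-50\tau)}+\frac{10\Delta}\tau.
\]
\item[(ii)] If $r$ is sufficiently large and $a\le r/2000$, then $\Delta\ge\min\{\sqrt r/25,\ ab/(r+a)\}$.
\end{itemize}
\end{proposition}

\subsection{Reduction to weighted graphs}

A \emph{system} consists of a finite set of \emph{clusters}, a positive semidefinite matrix $W=(w_{ij})$ indexed by them, and a positive vector $z$. We require that $w_{ii}=1$, that $0\le w_{ij}<1$ for $i\ne j$, and that $Wz=\mathbf1$. With $d_{ij}=1-w_{ij}$, we also require that every sequence $u_1,\dots,u_s$ of distinct clusters satisfies
\begin{equation}\label{order}
\sum_{l=1}^s\Bigl\lceil r\prod_{i<l}d_{u_iu_l}\Bigr\rceil\le t-1.
\end{equation}
Note that $d_{ii}=0$ and $z_i\le1$. Put
\[
\Lambda=\sum_iz_i,\qquad D=t-1-r\Lambda.
\]

\begin{lemma}\label{reduce}
$\Delta_r(t)\ge\inf D$, where the infimum is over all systems.
\end{lemma}

\begin{proof}
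Fix $\gamma>0$. Put $\kappa=\gamma2^{-r-1}$ and $\epsilon=\kappa^t/(2t)$. Let $G$ be a large $K_t$-free graph on $n$ vertices with at least $(\theta_r(K_t)-\gamma)n^2$ edges, such that $\alpha_r(G)/n$ is sufficiently small in terms of $\epsilon$. Take an $\epsilon$-regular partition into at least $1/\epsilon$ classes $V_i$ of equal size $n'$, apart from an exceptional class. For a regular pair of density at least $2\gamma$, let $d_{ij}$ be its density minus $\gamma$. Put $d_{ij}=0$ for all other pairs.

We claim that \eqref{order} holds for every sequence whose pairs all have positive $d_{ij}$. It suffices to treat $s\le t$, because each term is at least one. We build a clique by visiting $u_s,u_{s-1},\dots,u_1$. When we reach $u_l$, we have sets $C_i\subseteq V_{u_i}$, $i\le l$, of size at least $\kappa^{s-l}n'$ and completely joined to the vertices already chosen.

By regularity, at least half of the vertices of $C_l$ have at least $(d_{u_iu_l}+\gamma/2)|C_i|$ neighbors in each $C_i$ with $i<l$. These vertices contain an $r$-clique $F$. Call $y\in C_i$ \emph{common} if at least $\kappa|C_i|$ vertices of $C_i$ have the same neighborhood in $F$ as $y$. At most $\gamma|C_i|/2$ vertices are not common, so each vertex of $F$ has at least $d_{u_iu_l}|C_i|$ common vertices among its neighbors in $C_i$.

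Choose $y_i\in C_i$ independently at random for $i<l$. By averaging, there is a choice for which all $y_i$ are common and at least $\lceil r\prod_{i<l}d_{u_iu_l}\rceil$ vertices of $F$ are adjacent to all of them. Add those vertices to the clique. Replace each $C_i$ by the set of its vertices having the same neighborhood in $F$ as $y_i$. At the end we have a clique at least as large as the left side of \eqref{order}, which proves the claim.

Now symmetrize as in Motzkin and Straus \cite{ms}. Put $w_{ij}=1-d_{ij}$, and choose a probability vector $x$ minimizing $\lambda=x^{\mathsf T}Wx$, with support as small as possible. The uniform vector shows that $\lambda\le1-2\theta_r(K_t)+O(\gamma)$. Restrict to the support of $x$. Minimality gives $Wx=\lambda\mathbf1$, and $y^{\mathsf T}Wy\ge0$ whenever the entries of $y$ sum to zero. Since every vector is such a $y$ plus a multiple of $x$, the matrix $W$ is positive semidefinite. If $d_{ij}=0$ for some $i\ne j$, then moving all the weight of $j$ to $i$ would preserve $\lambda$ and shrink the support. So $W$ and $z=x/\lambda$ form a system with $\Lambda=1/\lambda$. Let $\gamma\to0$.
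\end{proof}

Fix a system. We measure how far its weights are from $0$ and $1$ by
\[
e_i=\sum_jz_jw_{ij}d_{ij},\qquad\cE=\sum_iz_ie_i.
\]
For a set $U$ of clusters, let $\sigma(U)$ be the sum of $w_{ij}$ over the unordered pairs in $U$.

\begin{lemma}\label{dpp}
There is a random set $U$ of clusters with $\EE|U|=\Lambda$, $\operatorname{Var}|U|=\cE$ and $\EE\sigma(U)\le\cE$.
\end{lemma}

\begin{proof}
The matrix $M=(\sqrt{z_iz_j}\,w_{ij})$ is positive semidefinite and is similar to the stochastic matrix $(w_{ij}z_j)$. Its eigenvalues thus lie in $[0,1]$. Every such symmetric matrix is the kernel of a determinantal point process (see \cite{hkpv}): there is a random set $U$ with $\Pr(A\subseteq U)=\det M_A$ for every set $A$. In particular $\Pr(i\in U)=z_i$, and $\Pr(i,j\in U)=z_iz_j(1-w_{ij}^2)$ for $i\ne j$. Since $\sum_{i,j}z_iz_jw_{ij}=\Lambda$,
\[
\operatorname{Var}|U|=\Lambda-\sum_{i,j}z_iz_jw_{ij}^2=\cE,\qquad\EE\sigma(U)=\frac12\sum_{i\ne j}z_iz_jw_{ij}d_{ij}(1+w_{ij})\le\cE.\qedhere
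\]
\end{proof}

\subsection{Random orders}

Let $U$ be a sequence of distinct clusters, possibly empty, and put $P_j(U)=\prod_{u\in U}d_{uj}$. We extend $U$ to an ordering of all the clusters. Give each $i\notin U$ an independent Poisson clock of rate $z_i$, and let $N_i(s)$ count its rings up to time $s$. Append these clusters in order of their first rings $T_i$.

For $j\notin U$, let $P_j$ be the product of $d_{ij}$ over all $i$ preceding $j$. Counting repeated rings as well gives the smaller quantity
\[
\tilde P_j=P_j(U)\prod_{i\notin U\cup\{j\}}d_{ij}^{\,N_i(T_j)}\le P_j.
\]
We have $\EE\,d_{ij}^{N_i(s)}=e^{-sz_iw_{ij}}$ and $Wz=\mathbf1$. Integrating over $T_j$ gives
\begin{equation}\label{poisson}
\EE\tilde P_j=\frac{z_jP_j(U)}{1-\sum_{u\in U}z_uw_{uj}}\ge z_jP_j(U).
\end{equation}

\begin{lemma}\label{gains}
\begin{itemize}
\item[(i)] For every cluster $u$, taking $U=(u)$ gives $D\ge rz_ue_u+\sum_{j\ne u}\EE(1-r\tilde P_j)_+$.
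\item[(ii)] $D\ge\frac r8\sum_iz_i^2e_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $P_j>0$, we have $\lceil rP_j\rceil\ge r\tilde P_j+(1-r\tilde P_j)_+$. By \eqref{poisson},
\[
\sum_{j\ne u}\EE\tilde P_j\ge\sum_jz_jd_{uj}(1+z_uw_{uj})=\Lambda-1+z_ue_u.
\]
The first term of \eqref{order} is $r$, so taking expectations in \eqref{order} proves (i).

(ii) Take $U$ empty. Given $T_j=s$, cluster $i$ contributes to $P_j$ an independent factor with mean $1-w+we^{-x}$, where $w=w_{ij}$ and $x=z_is\le s$. Taylor's theorem gives $e^y\ge1+y+\frac12y^2e^{-x}$ for $y\ge-x$. Hence
\[
1-w+we^{-x}=e^{-wx}\bigl((1-w)e^{wx}+we^{-(1-w)x}\bigr)\ge e^{-wx}\bigl(1+\tfrac12x^2e^{-s}w(1-w)\bigr).
\]
Multiplying over $i\ne j$ and integrating,
\[
\EE P_j\ge z_j\int_0^\infty e^{-s}\Bigl(1+\tfrac12s^2e^{-s}\sum_iz_i^2w_{ij}d_{ij}\Bigr)ds=z_j+\frac18\sum_iz_i^2z_jw_{ij}d_{ij}.
\]
Sum over $j$ and apply \eqref{order}.
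\end{proof}

In particular $D\ge0$. The next lemma expresses the trade-off behind the square root: heavy clusters are costly by Lemma~\ref{gains}, while each light cluster adds almost a whole vertex to the clique.

\begin{lemma}\label{energy}
Let $0<\tau\le1/100$ and let $r$ be sufficiently large in terms of $\tau$. If $D\le r^{2/3}$, then
\[
r\cE\le\frac{D^2}{4(1-50\tau)}+\frac{9D}\tau.
\]
\end{lemma}

\begin{proof}
Call a cluster $i$ \emph{light} if $z_i\le\tau$. By Lemma~\ref{gains}(ii), the other clusters contribute at most $8D/\tau$ to $r\cE$. Suppose there are $m\ge1$ light clusters. Let $u$ maximize $z_ue_u$ among them, and use the random order starting with $u$. We claim that every light $j\ne u$ satisfies
\begin{equation}\label{round}
\EE(1-r\tilde P_j)_+\ge1-50\tau.
\end{equation}
Note that $\sum_{i\ne u,j}z_iw_{ij}\ge1-2\tau$.

First let $z_j\le r^{-1/6}$. Then $T_j>4\log r$ with probability at least $1-4r^{-1/6}\log r$. Given any such value of $T_j$, the mean of $r\tilde P_j$ is at most $re^{-T_j/2}\le1/r$. This gives \eqref{round}.

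Now let $z_j>r^{-1/6}$. Lemma~\ref{gains}(i), applied to $j$, gives $e_j\le D/(rz_j)\le r^{-1/6}$. So the clusters $i$ with $d_{ij}>r^{-1/12}$ have $\sum z_iw_{ij}\le r^{-1/12}$. Consequently the clusters $i\ne u,j$ with $d_{ij}\le r^{-1/12}$ have total rate at least $1/2$. With probability at least $1-48\tau$, their clocks ring $24$ times in total before $T_j$. In that event $r\tilde P_j\le1/r$, and \eqref{round} follows again.

Put $y=rz_ue_u$. Lemma~\ref{gains}(i) and \eqref{round} give $y+(1-50\tau)(m-1)\le D$. The light clusters therefore contribute at most
\[
my=y+(m-1)y\le D+\frac{D^2}{4(1-50\tau)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}(i)]
By Lemma~\ref{reduce}, it suffices to prove the inequality with $D$ in place of $\Delta$. It is trivial if $D>b$ or $D>r^{2/3}$, so assume otherwise. The integer-valued variable $|U|$ of Lemma~\ref{dpp} has mean $\Lambda=q+(b-D)/r$. Its variance therefore satisfies
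\[
\cE\ge\frac{b-D}r\cdot\frac{a+D}r\ge\frac{ab-rD}{r^2}.
\]
Now apply Lemma~\ref{energy}.
\end{proof}

\subsection{The exact bound}

\begin{proof}[Proof of Proposition~\ref{upper}(ii)]
Suppose that a system has $D\le\sqrt r/25$. We must show that $D\ge ab/(r+a)$. Put $Q=q+1$ and $\epsilon=10^{-3}$. For large $r$, Lemma~\ref{energy} with $\tau=1/100$ gives $\cE\le\epsilon$. Also $0\le Q-\Lambda=(a+D)/r\le\epsilon$.

Let $U$ be any set of $Q$ clusters, in any order. Its terms in \eqref{order} sum to at least $r(Q-\sigma(U))$, while $t-1=Qr-a$. Appending a single cluster, or appending all clusters at random and using \eqref{poisson}, we obtain
\begin{equation}\label{transversal}
\max_jP_j(U)\le\sigma(U)-\frac ar,\qquad\sum_jz_jP_j(U)\le\sigma(U)-\frac ar.
\end{equation}

We first sort the clusters into $Q$ groups. The random set of Lemma~\ref{dpp} has $\EE(|U|-Q)^2\le2\epsilon$, so its size is $Q$ with probability at least $1-2\epsilon$. Hence there is a set $U_0$ with $|U_0|=Q$ and $\sigma(U_0)\le2\epsilon$. Its indicator vector $y$ satisfies
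\[
(y-z)^{\mathsf T}W(y-z)=\Lambda-Q+2\sigma(U_0)\le4\epsilon.
\]
By the Cauchy-Schwarz inequality for $W$, every cluster $j$ has $\sum_{u\in U_0}w_{uj}\le1+2\sqrt\epsilon$.

Let $u(j)\in U_0$ maximize $w_{uj}$. This maximum exceeds $1/2$. Otherwise the bound $1-w\ge4^{-w}$ on $[0,1/2]$ would give $P_j(U_0)\ge1/16$, contrary to \eqref{transversal}. The remaining weights $w_{uj}$ then sum to at most $3/4$, so
\begin{equation}\label{close}
d_{u(j)j}\le4P_j(U_0)\le8\epsilon.
\end{equation}
Let $A_1,\dots,A_Q$ be the fibers of the map $j\mapsto u(j)$; each contains one member of $U_0$. The matrix $W$ is the Gram matrix of unit vectors with squared distances $2d_{ij}$. So the triangle inequality gives $d_{ij}\le32\epsilon$ inside each group.

Put $\zeta_g=\sum_{i\in A_g}z_i$. If $u$ is the member of $U_0$ in $A_g$, then row $u$ of $Wz=\mathbf1$ gives $\zeta_g-1\le\sum_{i\in A_g}z_id_{ui}$. By \eqref{close} and \eqref{transversal},
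\[
\sum_g(\zeta_g-1)_+\le4\sum_jz_jP_j(U_0)\le8\epsilon.
\]
Together with $\sum_g\zeta_g=\Lambda\ge Q-\epsilon$, this shows that $|\zeta_g-1|\le9\epsilon$ for all $g$.

Next form a random set $U=\{u_1,\dots,u_Q\}$, choosing $u_g\in A_g$ independently with probability proportional to $z$. Define the averages
\[
\bar w_{gg'}=\frac1{\zeta_g\zeta_{g'}}\sum_{i\in A_g,\,j\in A_{g'}}z_iz_jw_{ij},\qquad\bar d_g=1-\bar w_{gg}.
\]
For $j\in A_g$ we have $\sum_{i\notin A_g}z_iw_{ij}\le1-(1-32\epsilon)(1-9\epsilon)\le41\epsilon$. Thus $\EE\sum_{g'\ne g}w_{u_{g'}j}\le50\epsilon$, and independence gives $\EE P_j(U)\ge(1-50\epsilon)\EE d_{u_gj}$. Taking expectations in the second inequality of \eqref{transversal},
\begin{equation}\label{cross}
\sum_{g<g'}\bar w_{gg'}\ge\frac ar+(1-50\epsilon)\sum_g\zeta_g\bar d_g\ge\frac ar+(1-59\epsilon)\sum_g\bar d_g.
\end{equation}

Finally, number the groups so that $\zeta_1$ and $\zeta_2$ are the two smallest weights. Since $z^{\mathsf T}Wz=\Lambda$,
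\begin{align*}
\Lambda=2\Lambda-z^{\mathsf T}Wz&=\sum_g(2\zeta_g-\zeta_g^2)+\sum_g\zeta_g^2\bar d_g-2\sum_{g<g'}\zeta_g\zeta_{g'}\bar w_{gg'}\\
&\le\sum_g(2\zeta_g-\zeta_g^2)-\frac{2a}r\zeta_1\zeta_2.
\end{align*}
Here we used \eqref{cross} and $2(1-9\epsilon)^2(1-59\epsilon)\ge(1+9\epsilon)^2$. The last expression is concave in $\zeta$. It is largest when $\zeta_1=\zeta_2=r/(r+a)$ and all other $\zeta_g$ equal $1$. Hence $\Lambda\le Q-2+2r/(r+a)$, which rearranges to $D\ge ab/(r+a)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{exact}]
The upper bounds on $\Delta$ in both theorems follow from Proposition~\ref{lower}, since $b\sqrt{(\log r)/r}=O(\sqrt{b\log(2b)})$.

If $a>r/2000$, then Proposition~\ref{upper}(i) with $\tau=1/100$ gives $\Delta=\Omega(\sqrt b)$. If $a\le r/2000$, then Proposition~\ref{upper}(ii) gives $\Delta\ge\min\{\sqrt r/25,a/3\}$. This proves the first statement of Theorem~\ref{main}.

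Suppose that $b\to\infty$ and $b=o(r/\log r)$. Then $ab/r\sim b$, and Proposition~\ref{upper}(i) gives $\Delta\ge(2\sqrt{1-50\tau}-o(1))\sqrt b$ for every fixed $\tau$. Proposition~\ref{lower}(i) gives $\Delta\le(2+o(1))\sqrt b$.

Finally, if $a\le\sqrt r/25$, then $ab/(r+a)\le\sqrt r/25$. So Proposition~\ref{upper}(ii) gives the inequality in Theorem~\ref{exact}.
\end{proof}

\section{Concluding Remarks}\label{secend}

When $a$ and $b$ are both proportional to $r$, we have shown that $\Delta$ lies between $c\sqrt r$ and $C\sqrt{r\log r}$. The logarithm comes only from the random fluctuations in \eqref{chernoff}. Can it be removed by a better choice of labelings, or does the answer depend on the arithmetic of $b/r$? The same gap remains in the point at which \eqref{conj} begins to fail as $a$ grows.

In Theorem~\ref{exact}, the assumption that $r$ is a power of $2$ is used only to build $G_2$. The matching upper bound on $\theta_r(K_t)$ holds for all large $r$. Any two-part graph of density $1-a/r-o(1)$ with sublinear $\alpha_r$ and no $K_{2r-a+1}$ would therefore give equality for that $r$ and $a$, and for every $q$.

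Balogh and Lenz \cite{bl2} asked whether the best graphs for $t>2r$ come from joining Erd\H{o}s-Rogers graphs to a best graph for a smaller clique. In our notation this asks whether $\Delta_r(t)$ is independent of $q$. For large $r$ we have confirmed this exactly in the equality cases of Theorem~\ref{exact}, asymptotically for $1\ll b\ll r/\log r$, and up to a factor $O(\sqrt{\log(2b)})$ in all cases. We do not know whether it always holds exactly.

\end{document}
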